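\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}[section]
\numberwithin{equation}{subsection}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{convention}[equation]{Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pal}{\mathrm{Pal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}

\title{The generating function of seaweed meanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Seaweed algebras, meanders, D-finite series, transfer operators}
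\subjclass[2020]{Primary 05A15; Secondary 17B20, 47A56.}

\begin{abstract}
Seaweed subalgebras of $\mathfrak{gl}_n$ correspond to pairs of compositions of $n$, and their index can be read off from a meander. Let $A^J(x,y)$ count these meanders by size and index when all parts lie in a set $J$ of positive integers. Lu proved that $A^J$ is rational for finite $J$ and conjectured that it is never rational for infinite $J$. We prove that for every infinite set $J$ of positive integers the series $A^J$ is not even D-finite. This applies in particular to the series which counts all seaweed subalgebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine when the generating function for the index of seaweed meanders is rational, algebraic, or D-finite.

Let $\lambda$ and $\mu$ be compositions of $n$. Place $n$ vertices in a row and divide them into consecutive blocks according to $\lambda$. In each block, join the pairs of vertices that are exchanged by the reflection of the block by arcs above the row. Do the same for $\mu$ below the row. The resulting graph is the \emph{seaweed meander} $\lambda/\mu$, and its \emph{index} is
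$$\ind(\lambda/\mu)=\#\{\text{paths}\}+2\,\#\{\text{cycles}\},$$
where an isolated vertex counts as a path. Dergachev and Kirillov \cite{DK} showed that this number is the index of the seaweed Lie subalgebra of $\mathfrak{gl}_n$ attached to $(\lambda,\mu)$.

Given a set $J$ of positive integers, we write
$$A^J(x,y)=\sum_{n\geq 0}\ \sum_{\lambda,\mu}x^n y^{\ind(\lambda/\mu)},$$
where $\lambda,\mu$ range over the compositions of $n$ with parts in $J$. Archer, Geary, and Laudone computed $A^J$ for several finite sets $J$; see the account in \cite{Lu}. Lu proved that $A^J$ is rational for every finite $J$ \cite[Section~3]{Lu} and conjectured that it is not rational for any infinite $J$ \cite[Section~5]{Lu}. Our main result is the following stronger statement.

\begin{mainthm}\label{thm main}
Let $J$ be an infinite set of positive integers. Then $A^J$ satisfies no equation
$$\sum_{i=0}^{d}c_i(x,y)\,\partial_x^iA^J=0$$
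with $c_0,\dots,c_d\in\C[x,y]$ not all zero. In particular, $A^J$ is not D-finite.
\end{mainthm}

Rational series are algebraic and algebraic series are D-finite. Together with Lu's theorem, Theorem~\ref{thm main} therefore shows that each of these three properties holds for $A^J$ exactly when $J$ is finite. For $J=\Z_{>0}$ it shows that the polynomials which record the distribution of the index on all seaweed subalgebras of $\mathfrak{gl}_n$ obey no linear recurrence with coefficients in $\C[n,y]$.

We say that $J$ is \emph{eventually periodic with period $P$} if $m\in J\Leftrightarrow m+P\in J$ for all large $m$. If $J$ is not eventually periodic, Theorem~\ref{thm main} follows quickly from a theorem of Szeg\H{o}. The real content is the periodic case, which includes $J=\Z_{>0}$. There we prove:

\begin{mainthm}\label{thm poles}
Let $J$ be infinite and eventually periodic with period $P$. For every sufficiently large integer $q$, the function $A^J(x,q)$ continues meromorphically to $\{x : |qx|<2,\ (qx)^P\neq1\}$, and it has infinitely many real poles, which accumulate at $x=1/q$.
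\end{mainthm}

For $J=\Z_{>0}$ any integer $q\geq 4900$ will do. The notation of \cite{Lu} also allows $J$ to contain integers $j\leq 0$, which stand for parts of size $n+j$; we do not treat such $n$-dependent sets of parts. Our method needs $y$ to be large, and it does not decide whether the series counting seaweeds of one fixed index is D-finite.

Accumulating poles are a well-known obstruction to D-finiteness. They were proposed as a test by Guttmann and Enting \cite{GE} and used by Rechnitzer \cite{Re} for self-avoiding polygons. We produce the poles from a compact transfer operator. It is built from the standard representation of crossingless matchings as tensors, in which each closed loop contributes a factor $q$; see \cite{DGG} for the underlying Temperley--Lieb description of meanders. The main difficulty is to exclude cancellation among the poles. We do this with a positivity argument based on left-right reflection, in the spirit of reflection positivity in statistical mechanics. It reduces Theorem~\ref{thm poles} to an injectivity statement about palindromes.

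\s\n\emph{Organization of the paper.}
In Section~\ref{sec segments} we express the index in terms of words and cut seaweed meanders into segments. In Section~\ref{sec operator} we assemble the segments into an operator $T(z)$ and obtain the meromorphic continuation. Section~\ref{sec inj} contains the injectivity statement for $T(1)$. In Section~\ref{sec poles} we establish positivity and prove both theorems.

\section{Seaweed meanders and palindromes}\label{sec segments}

In this section we fix an integer $q\geq 3$ and a nonempty set $J$ of positive integers, and we set $g=\gcd(J)$.

\subsection{Colorings}

We replace the vertex $i$ of a seaweed meander by two \emph{positions} $2i-1$ and $2i$. Each of $\lambda,\mu$ then partitions $\{1,\dots,2n\}$ into intervals of even length, which we still call \emph{blocks}. The blocks of $\lambda$ lie on the \emph{side} $+$ and those of $\mu$ on the side $-$. A \emph{break} is a boundary between two consecutive intervals on one side.

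\begin{convention}
The \emph{size} of an interval or a word of even length is half of its length. Words are taken over the alphabet $\{1,\dots,q\}$. We write $|a|$ for the size of a word $a$ and $a^R$ for its reverse. The set of palindromes of even length whose size lies in $J$ is denoted by $\Pal$.
\end{convention}

A \emph{coloring} of $\lambda/\mu$ is a word of length $2n$ whose restriction to every block is a palindrome.

\begin{lemma}\label{lem coloring}
The meander $\lambda/\mu$ has $q^{\ind(\lambda/\mu)}$ colorings. Moreover $\ind(\lambda/\mu)\leq n$, with equality if and only if $\lambda=\mu$.
\end{lemma}

\begin{proof}
Reflecting the blocks on each side gives two involutions of the set of positions, and colorings are the functions which are constant on the orbits of the group they generate. Both involutions change the parity of a position. A cycle of the meander has even length, so there are two orbits above it. A path contains a vertex which is the center of a block, and the two positions above this vertex are exchanged, so there is one orbit above it. Hence there are $\ind(\lambda/\mu)$ orbits.

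Every orbit has at least two elements. All orbits have exactly two if and only if the two involutions coincide, i.e., $\lambda=\mu$.
\end{proof}

A nonempty seaweed meander is \emph{indecomposable} if its two sides have no common break. Let $I^J(x,y)$ be the generating function of the indecomposable seaweed meanders with parts in $J$. Size and index are additive under concatenation, so
\begin{equation}\label{eq AI}
A^J=\frac{1}{1-I^J}.
\end{equation}

\subsection{Segments}

Two blocks on opposite sides form a \emph{concentric pair} if they have the same midpoint. In an indecomposable meander other than $(m)/(m)$, the blocks of a concentric pair have different sizes $m$ and $m+2r$. We call the smaller one the \emph{core}. The larger one extends beyond the core by two \emph{flanks} of size $r$, and $r$ is divisible by $g$. The following definition describes what remains when all cores are removed.

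\begin{defn}[Segment]\label{def segment}
A \emph{segment} $\tau$ of size $n=n(\tau)\geq1$ consists of two partitions of $\{1,\dots,2n\}$ into intervals of even length, one on each side. The intervals are called \emph{pieces}, and pieces on different sides are regarded as different. At most one of the two first pieces is marked as the \emph{left flank}, and at most one of the two last pieces as the \emph{right flank}. Unmarked pieces are called \emph{blocks}. We require:
\begin{enumerate}
\item[(S1)] no piece carries both marks;
\item[(S2)] blocks have sizes in $J$, and flanks have sizes divisible by $g$;
\item[(S3)] the two sides have no common break;
\item[(S4)] no two blocks form a concentric pair.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem cut}
The indecomposable meanders with parts in $J$ and no concentric pair are the segments without flanks. For $k\geq1$, those with $k$ concentric pairs, other than the meanders $(m)/(m)$, are in bijection with the sequences
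$$(\tau_0,m_1,\tau_1,\dots,m_k,\tau_k)$$
of segments $\tau_i$ and integers $m_i$ such that:
\begin{enumerate}
\item $\tau_0$ has no left flank and $\tau_k$ has no right flank;
\item for $1\leq i\leq k$, the right flank of $\tau_{i-1}$ and the left flank of $\tau_i$ exist, lie on the same side, and have the same size $r_i$;
\item $m_i\in J$ and $m_i+2r_i\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is the definition. For the second, note that a block belongs to at most one concentric pair. Hence a core is disjoint from both blocks of every other concentric pair. Deleting the positions of the $k$ cores therefore leaves all flanks intact, and it leaves $k+1$ nonempty intervals, which are segments satisfying (1)--(3).

Conversely, given such a sequence, insert $2m_i$ positions between $\tau_{i-1}$ and $\tau_i$. On the side of the flanks, merge them with the two flanks into one block; on the other side, let them form a block. Only one side has a break at either end of an inserted interval, so the result is indecomposable. Its concentric pairs are the $k$ inserted ones, by (S4) and because a block has at most one partner. The two constructions are inverse to each other.
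\end{proof}

\begin{example}
In $(3,1)/(1,1,2)$ the top block of size $3$ is concentric with the second bottom block, so $k=m_1=r_1=1$. The segment $\tau_0$ has a right flank of size $1$ on top and a block of size $1$ at the bottom. The segment $\tau_1$ has a left flank and a block on top, both of size $1$, and a block of size $2$ at the bottom.
\end{example}

\section{The transfer operator}\label{sec operator}

From here until Section~\ref{ssec general} we assume that $J$ is infinite and eventually periodic with period $P$, and that $q\geq258$. Note that $g$ divides $P$. We use the variable $z=qx$ and write
$$I(z)=I^J(z/q,q).$$
The aim of this section is to express $I(z)$ through a compact operator.

\subsection{Definition of $T(z)$}

An \emph{end} is either the symbol $\es$ or a pair $(\eps,a)$, where $\eps\in\{+,-\}$ and $a$ is a word of even length whose size is a positive multiple of $g$. Let $H$ be the Hilbert space of square-summable complex functions on the set of ends, with inner product linear in the first variable. We have an orthogonal decomposition
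$$H=\C\delta\oplus\bigoplus_{r\in g\Z_{>0}}H_r,$$
where $\delta$ is the indicator function of $\es$ and $H_r$ is the finite-dimensional space of functions supported on the ends $(\eps,a)$ with $|a|=r$. The component of $\zeta\in H$ in $H_r$ is denoted by $\zeta_r$.

A \emph{coloring} of a segment is a word of length $2n$ whose restriction to every block is a palindrome. The \emph{right end} of a colored segment is $(\eps,a)$ if its right flank lies on side $\eps$ and reads $a$ from left to right. Its \emph{left end} is $(\eps,a)$ if its left flank lies on side $\eps$ and reads $a$ from right to left. If a flank is absent, the corresponding end is $\es$.

Let $T_\tau$ be the finite rank operator on $H$ whose matrix entry $T_\tau(\beta,\alpha)$ is the number of colorings of $\tau$ with left end $\alpha$ and right end $\beta$. Let $h(\tau)$ be the number of positions of $\tau$ that lie in both flanks.

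\begin{lemma}\label{lem norm}
If $\tau$ has size $n$, then $q^{-n}\|T_\tau\|\leq q^{-n/2-h(\tau)/4}$. There are at most $3\cdot4^n$ segments of size $n$.
\end{lemma}

\begin{proof}
For each block, join the pairs of positions exchanged by its reflection by edges. On each side, a position either has one edge or lies in a flank. The components of this graph are thus cycles and paths, and each path terminates twice in a flank. A coloring assigns one letter to each component.

Suppose there are $c$ cycles and $p$ paths which terminate twice in the same flank. The operator $T_\tau$ has only one nonzero block, which maps one tensor power of $\C^q$ to another. Up to permutations of tensor factors, this map is a tensor product of
\begin{itemize}
\item the scalar $q$ for each cycle;
\item the vector $\sum_i e_i\otimes e_i$ or its transpose, of norm $q^{1/2}$, for each of the $p$ paths;
\item the identity of $\C^q$ for each path joining the two flanks.
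\end{itemize}
Hence $\|T_\tau\|=q^{c+p/2}$.

A cycle with two positions would come from a concentric pair, so by (S4) every cycle has at least four positions. Each of the $p$ paths has at least two. The $h(\tau)$ positions in both flanks are one-point paths joining the two flanks. Therefore $4c+2p\leq 2n-h(\tau)$, which gives the norm bound.

Finally, there are $4^{n-1}$ pairs of partitions and at most $9$ ways of marking flanks.
\end{proof}

We now define
$$T(z)=\sum_\tau (z/q)^{n(\tau)}\,T_\tau ,$$
where the sum is over all segments.

\begin{lemma}\label{lem T}
$T(z)$ is a holomorphic family of compact operators on the disk $|z|<2$, and $T(z)^*=T(\bar z)$. For $|z|\leq3/2$ we have
\begin{equation}\label{eq eta}
\|T'(z)\|\leq\eta(q):=\frac{12}{\sqrt q}\Big(1-\frac{6}{\sqrt q}\Big)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem norm}, the coefficient of $z^n$ has finite rank and norm at most $3(4/\sqrt q)^n$. This gives convergence in norm and compactness, and \eqref{eq eta} follows by differentiating term by term. The left-right mirror image of a segment $\tau$ is a segment whose matrix is the transpose of $T_\tau$. Hence the coefficient of $z^n$ is a real symmetric matrix.
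\end{proof}

\subsection{Meromorphic continuation}

For $r\in g\Z_{\geq0}$, set
$$u_r(z)=\sum_{m\in J,\ m+2r\in J}z^m .$$
Since $J$ is eventually periodic, only finitely many different series $u_r$ occur. Each of them is either a polynomial, or of the form $p(z)/(1-z^P)$ with $p$ a real polynomial and $p(1)>0$. The second alternative holds whenever $P$ divides $r$.

Let $U(z)$ be the operator which kills $\delta$ and acts on $H_r$ as multiplication by $u_r(z)$. It is a holomorphic family of bounded operators on the connected open set
$$\Omega=\{z\in\C : |z|<2,\ z^P\neq1\}.$$

We use the analytic Fredholm theorem \cite[Theorem~VI.14]{RS}: if $K(z)$ is a holomorphic family of compact operators on a connected open set and $1-K(z)$ is invertible at one point, then $(1-K(z))^{-1}$ is meromorphic. Since $T(0)=0$, it shows that
$$\psi(z)=\big(1-U(z)T(z)\big)^{-1}\delta,\qquad \varphi(z)=T(z)\psi(z)$$
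are meromorphic $H$-valued functions on $\Omega$. The equation $\psi=\delta+U\varphi$ says that
\begin{equation}\label{eq psi}
\psi(\es)=1,\qquad \psi_r=u_r\varphi_r\quad\text{for } r\in g\Z_{>0}.
\end{equation}
Here and below $\psi(\es)$ and $\varphi(\es)$ denote values at the end $\es$, and the variable $z$ is suppressed.

\begin{prop}\label{prop continuation}
Near $z=0$ we have $I=u_0+\varphi(\es)$. In particular, $I$ continues meromorphically to $\Omega$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem coloring}, $I(z)$ counts the colored indecomposable meanders, with weight $(z/q)^n$ for size $n$. The meanders $(m)/(m)$ contribute $u_0$.

We cut the other meanders as in Lemma~\ref{lem cut}. Both blocks of the $i$th concentric pair are palindromes if and only if the core is a palindrome and the right end of $\tau_{i-1}$ equals the left end of $\tau_i$. A core of size $m$ has $q^m$ colorings, and so has total weight $z^m$. Summing over $m_i$ gives $u_{r_i}$. The meanders with $k\geq0$ concentric pairs therefore contribute $\big(T(UT)^k\delta\big)(\es)$. For small $z$ the sum over $k$ converges to $\varphi(\es)$. All terms are nonnegative when $z>0$, which justifies the rearrangement.
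\end{proof}

\section{Injectivity of $T(1)$}\label{sec inj}

In this section we show that a vector $\zeta$ is determined by the components of $T(1)\zeta$ whose size is divisible by $P$.

\subsection{Statement and a truncation rule}

\begin{prop}\label{prop inj}
Let $\zeta\in H$ and $\Phi=T(1)\zeta$. If $\Phi_r=0$ for every positive multiple $r$ of $P$, then $\zeta=0$.
\end{prop}

We fix $\zeta$ and $\Phi$ for the rest of the section. The \emph{weight} of a colored segment of size $n$ with left end $\alpha$ is $q^{-n}\zeta(\alpha)$. Then $\Phi(\beta)$ is the total weight of the colored segments with right end $\beta$. This sum converges absolutely, since $T(1)$ has nonnegative entries and $|\zeta|\in H$.

\begin{lemma}\label{lem trunc}
Let $(\eps,b)$ be an end and let $p_1,\dots,p_j\in\Pal$. Consider the colored segments with right end $(\eps,bp_1\cdots p_j)$ whose last $j$ pieces on side $-\eps$ are blocks reading $p_1,\dots,p_j$. Their total weight is $q^{-|p_1\cdots p_j|}\,\Phi(\eps,b)$.
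\end{lemma}

\begin{proof}
Deleting the positions of these $j$ blocks gives a colored segment with right end $(\eps,b)$ and the same left end. Conversely, the blocks can be appended to any such segment by lengthening its right flank. The new breaks are interior to the right flank, and the new blocks meet no block on side $\eps$, so (S3) and (S4) are preserved.
\end{proof}

\subsection{Proof of Proposition~\ref{prop inj}}

We call the letter $1$ the \emph{marker}. For $m\in J$, let $C_m$ be the set of palindromes of size $m$ in which the marker occurs in the first and last positions and nowhere else. Then $\#C_m=(q-1)^{m-1}$.

\s\n\textbf{Step 1.} \emph{$\Phi(\eps,b)=0$ for every end $(\eps,b)$.}

Choose a residue class $m_0$ modulo $P$ which contains infinitely many elements of $J$. The sums of elements of $J$ fill the subgroup of $\Z/P\Z$ generated by $g$. Hence there is such a sum $k\geq0$ with $|b|+m_0+k\equiv0\pmod P$. Let $N\geq1$ be the number of compositions of $k$ with parts in $J$. Let $d$ be a constant word of size $k$, whose letter is neither the marker nor the last letter of $b$. By hypothesis,
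$$\Phi(\eps,bcd)=0\qquad\text{for all } c\in C_m,\ m\in J,\ m\equiv m_0 \pmod P.$$

Consider a colored segment $\tau$ with right end $(\eps,bcd)$. We also write $c$ for the interval occupied by the displayed copy of $c$. Let $Q$ be the piece on side $-\eps$ which contains the last position of $c$. We claim that one of the following holds:
\begin{equation}\label{eq alternatives}
Q \text{ is a block equal to } c,\qquad h(\tau)\geq2m,\qquad\text{or}\qquad n(\tau)\geq2m.
\end{equation}

If $Q$ is the left flank, then it contains all of $c$, and $h(\tau)\geq2m$. Otherwise $Q$ is a block, and its reflection sends the last position of $c$ to another position carrying the marker. This position is not in $d$ or in the interior of $c$, which leaves two possibilities.

Suppose it is the first position of $c$. Then $Q$ and $c$ have the same midpoint. If $Q$ were larger than $c$, then $d$ would be nonempty and its first letter would equal the last letter of $b$. Hence $Q=c$.

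Suppose it lies to the left of $c$. Then $Q$ contains $c$ and its mirror image, which ends earlier than $c$ does. The mirror image ends with a marker, so it cannot end in the interior of $c$. It cannot end at the first position of $c$ either, because the reflection has no fixed position. Hence it is disjoint from $c$, and $n(\tau)\geq2m$. This proves \eqref{eq alternatives}.

The interval occupied by $c$ does not depend on the word $c\in C_m$. Let $\mathcal B_m$ be the set of segments $\tau$ with a right flank of size $|b|+m+k$ on side $\eps$, in which this interval is not a block, and which satisfy $h(\tau)\geq2m$ or $n(\tau)\geq2m$. Put $E_m=\sum_{\tau\in\mathcal B_m}q^{-n(\tau)}T_\tau$. By Lemma~\ref{lem norm},
$$\|E_m\|\leq\sum_{n\geq m}3\cdot4^nq^{-n/2-m/2}+\sum_{n\geq2m}3\cdot4^nq^{-n/2}\leq12\,(16/q)^m .$$

If $c$ is a block, then the remaining pieces on side $-\eps$ are blocks which divide $d$ in one of $N$ ways. By \eqref{eq alternatives} and Lemma~\ref{lem trunc},
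\begin{equation}\label{eq row}
0=\Phi(\eps,bcd)=Nq^{-m-k}\,\Phi(\eps,b)+(E_m\zeta)(\eps,bcd).
\end{equation}
Taking the $\ell^2$-norm over $c\in C_m$, we obtain
$$(q-1)^{(m-1)/2}\,q^{-m-k}\,|\Phi(\eps,b)|\leq12\,(16/q)^m\,\|\zeta\| .$$
Since $\sqrt{q-1}>16$, letting $m\to\infty$ gives $\Phi(\eps,b)=0$.

\s\n\textbf{Step 2.} \emph{$\zeta(\es)=0$.}

By Step 1, $\Phi(\eps,c)=0$ for all $c\in C_m$ and $m\in J$. We repeat the argument of Step 1 with $b$ and $d$ empty. The proof of \eqref{eq alternatives} and the bound on $E_m$ are unchanged. If $c$ is a block, then it occupies the same interval as the right flank. By (S3) the segment consists of these two pieces only, and by (S1) it has no left flank. Thus \eqref{eq row} becomes
$$0=q^{-m}\zeta(\es)+(E_m\zeta)(\eps,c),$$
and the same estimate gives $\zeta(\es)=0$.

\s\n\textbf{Step 3.} \emph{$\zeta$ vanishes on the remaining ends.}

Fix an end $(\eps,b)$. We sort the colored segments with this right end according to the last piece $Q$ on side $-\eps$.

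\s\n\textbf{Case 1.} $Q$ is a block of size less than $|b|$. By Lemma~\ref{lem trunc} and Step 1, these segments have total weight zero.

\s\n\textbf{Case 2.} $Q$ is a block of size $|b|$. As in Step 2 the left end is $\es$, so the weight is zero.

\s\n\textbf{Case 3.} $Q$ is a block of size greater than $|b|$. Fix the word $ab\in\Pal$ carried by $Q$, where $a$ is nonempty. Delete the positions of the right flank and mark what is left of $Q$ as the new right flank. This gives a colored segment $\sigma$ with right end $(-\eps,a)$, and it multiplies the weight by $q^{|b|}$.

Conversely, we can try to extend any colored segment $\sigma$ with right end $(-\eps,a)$ in this way. The one new break is interior to $Q$, so (S3) holds. The only obstruction is (S4): $\sigma$ may have a block $B$ on side $\eps$ with the same midpoint as $Q$. Call such $\sigma$ \emph{obstructed}.

Since $Q$ ends after $B$, it also begins before $B$. Hence $B$ and the blocks following it lie within the interval of the right flank of $\sigma$, and they leave a nonempty prefix $a'$ of $a$ uncovered. We sort the obstructed segments by the words carried by these blocks. By Lemma~\ref{lem trunc}, the total weight of each class is a multiple of $\Phi(-\eps,a')=0$. The total weight of all $\sigma$ is $\Phi(-\eps,a)=0$. The unobstructed $\sigma$ therefore have total weight zero. Summing over $a$, we see that Case 3 contributes nothing.

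\s\n\textbf{Case 4.} $Q$ is the left flank. Then $Q$ covers the whole segment, and side $\eps$ consists of an arbitrary sequence of blocks followed by the right flank. The total weight is
$$\Psi(b)=\sum_{j\geq0}\ \sum_{p_1,\dots,p_j\in\Pal}q^{-|p_1\cdots p_jb|}\,\zeta\big(-\eps,(p_1\cdots p_jb)^R\big).$$

\s
The four cases add up to $\Phi(\eps,b)=0$, so $\Psi(b)=0$ for every $b$. Separating the term $j=0$ and grouping the others by $p_j$, we get
$$q^{-|b|}\,\zeta(-\eps,b^R)=\Psi(b)-\sum_{p\in\Pal}\Psi(pb)=0 .$$
As $(\eps,b)$ was arbitrary, $\zeta=0$. \qed

\section{Poles of the generating function}\label{sec poles}

We first show that the scalar function $I$ controls the whole vector $\psi$. If the poles of $I$ did not accumulate at $z=1$, this would produce a vector contradicting Proposition~\ref{prop inj}.

\subsection{Positivity}

\begin{lemma}\label{lem u}
There exist $\kappa>0$ and an open disk $D$ about $1$ of radius at most $1/2$, both depending only on $J$ and $P$, such that $D\setminus\{1\}\subset\Omega$ and
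$$\im u_r(z)\geq\kappa\,|u_r(z)|^2\,\im z$$
for all $r\in g\Z_{\geq0}$ and all $z\in D$ with $\im z>0$.
\end{lemma}

\begin{proof}
There is nothing to prove if $u_r=0$. Otherwise $1/u_r$ is holomorphic at $1$ and real on the real axis, and $(1/u_r)'(1)<0$. Indeed, if $u_r$ is a polynomial, then $u_r(1)$ and $u_r'(1)$ are positive. If $u_r=p(z)/(1-z^P)$ with $p(1)>0$, then $(1/u_r)'(1)=-P/p(1)$.

Only finitely many functions $u_r$ occur. We can therefore choose $D$ and $\kappa$ so that, for every nonzero $u_r$, the function $1/u_r$ is holomorphic on $D$ and $\operatorname{Re}(1/u_r)'\leq-\kappa$ there. Integrating upward from the real axis gives $\im(1/u_r)\leq-\kappa\im z$, which is the assertion.
\end{proof}

From now on we take $q\geq258$ so large that
\begin{equation}\label{eq q}
\eta(q)\leq\kappa/2,
\end{equation}
where $\eta(q)$ is given by \eqref{eq eta}. We set $F(z)=I(z)+\kappa z$.

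\begin{rmk}
If $J=\Z_{>0}$, then $1/u_r=1/z-1$ for all $r$. The conclusion of Lemma~\ref{lem u} holds with radius $1/2$ and $\kappa=4/9$, and \eqref{eq q} holds for $q\geq4900$.
\end{rmk}

\begin{prop}\label{prop positive}
If $z\in D$ is not a pole of $\psi$ and $\im z>0$, then
$$\im F(z)\geq\frac{\kappa}{2}\,\|\psi(z)\|^2\,\im z .$$
\end{prop}

\begin{proof}
By \eqref{eq psi},
$$\langle T\psi,\psi\rangle=\langle\varphi,\psi\rangle=\varphi(\es)+\sum_{r>0}\overline{u_r}\,\|\varphi_r\|^2 .$$
By Lemma~\ref{lem T},
$$|\im\langle T\psi,\psi\rangle|\leq\tfrac12\|T(z)-T(\bar z)\|\,\|\psi\|^2\leq\eta(q)\,\|\psi\|^2\,\im z .$$
By Lemma~\ref{lem u} and \eqref{eq psi},
$$\sum_{r>0}\im(u_r)\,\|\varphi_r\|^2\geq\kappa\sum_{r>0}\|\psi_r\|^2\,\im z=\kappa\,(\|\psi\|^2-1)\,\im z .$$
Combining these with \eqref{eq q} gives
$$\im\varphi(\es)+\kappa\im z\geq\frac{\kappa}{2}\,\|\psi\|^2\,\im z .$$
The proposition follows, since $I=u_0+\varphi(\es)$ and $\im u_0\geq0$.
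\end{proof}

We also need a classical property of functions with nonnegative imaginary part.

\begin{lemma}\label{lem pick}
Let $G$ be holomorphic on a punctured disk about a real point $a$. Suppose that $G$ is real on the real axis and that $\im G(z)\geq0$ when $\im z>0$. Then there is $\gamma\geq0$ such that $G(z)+\gamma/(z-a)$ extends holomorphically to $a$.
\end{lemma}

\begin{proof}
Write $G=\sum_{k\in\Z}c_k(z-a)^k$ with real $c_k$. For small $\rho>0$ and $k\geq1$,
$$b_k(\rho):=c_k\rho^k-c_{-k}\rho^{-k}=\frac2\pi\int_0^\pi\im G(a+\rho e^{i\theta})\,\sin k\theta\,d\theta .$$
Since $|\sin k\theta|\leq k\sin\theta$ on $[0,\pi]$, we have $|b_k(\rho)|\leq k\,b_1(\rho)$. Letting $\rho\to0$ gives $c_{-1}\leq0$, and $c_{-k}=0$ for $k\geq2$.
\end{proof}

\subsection{The periodic case}

\begin{proof}[Proof of Theorem~\ref{thm poles}]
We have $I(0)=0$. By \eqref{eq AI} and Proposition~\ref{prop continuation}, the function $A^J(z/q,q)=1/(1-I(z))$ is therefore meromorphic on $\Omega$. The Taylor coefficients of $I$ and $\psi$ at $0$ are real, so both functions commute with complex conjugation. By Proposition~\ref{prop positive}, $\im F\geq0$ on the upper half of $D$. Hence all poles of $I$ in $D\setminus\{1\}$ are real.

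\s\n\textbf{Step 1.} \emph{The poles of $I$ accumulate at $1$.}

Suppose not. Then Lemma~\ref{lem pick} applies to $F$ at $a=1$, so there is a constant $C$ with
$$\im F(z)\leq C\,|z-1|^{-2}\,\im z$$
for $z$ near $1$ in the upper half-plane. By Proposition~\ref{prop positive} and conjugation, the meromorphic function $(z-1)\psi(z)$ is bounded on a dense subset of a punctured neighborhood of $1$. It therefore extends holomorphically to a neighborhood of $1$.

Since $\psi(\es)=1$, there is $\nu\in\{0,1\}$ such that
$$\zeta=\lim_{z\to1}(z-1)^\nu\psi(z)$$
exists in $H$ and is nonzero. Let $r$ be a positive multiple of $P$. Then $u_r$ has a pole at $1$, and \eqref{eq psi} gives
$$(T(1)\zeta)_r=\lim_{z\to1}(z-1)^\nu\varphi_r(z)=\lim_{z\to1}\frac{(z-1)^\nu\psi_r(z)}{u_r(z)}=0 .$$
This contradicts Proposition~\ref{prop inj}.

\s\n\textbf{Step 2.} \emph{The poles of $1/(1-I)$ accumulate at $1$.}

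By Step 1, real poles of $I$ converge to $1$ from at least one side, and they are isolated in $D\setminus\{1\}$. By Lemma~\ref{lem pick}, applied to $F$, they are simple and have negative residues. Between two consecutive ones the real function $I$ is continuous and runs from $-\infty$ to $+\infty$, so it takes the value $1$. Each such point is a pole of $1/(1-I)$.
\end{proof}

\subsection{The general case}\label{ssec general}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Let $J$ be any infinite set of positive integers. Suppose that $\sum_i c_i(x,y)\,\partial_x^iA^J=0$, where the polynomials $c_i$ are not all zero.

\s\n\textbf{Case 1.} $J$ is eventually periodic. Choose an integer $q$ for which Theorem~\ref{thm poles} applies and the polynomials $c_i(x,q)$ are not all zero. Then $A^J(x,q)$ satisfies a nonzero linear differential equation with polynomial coefficients, and so does its meromorphic continuation. Every pole is a zero of the leading coefficient of this equation. There are thus only finitely many poles, contradicting Theorem~\ref{thm poles}.

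\s\n\textbf{Case 2.} $J$ is not eventually periodic. By Lemma~\ref{lem coloring}, the series $B(z,t)=A^J(tz,1/t)$ lies in $\Z[t][[z]]$, and only the meanders $\lambda/\lambda$ survive at $t=0$. Hence
$$B(z,0)=\frac1{1-f(z)},\qquad f(z)=\sum_{m\in J}z^m .$$
The series $B$ satisfies $\sum_i t^{-i}c_i(tz,1/t)\,\partial_z^iB=0$. Multiply this equation by a power of $t$ so that its coefficients become polynomials, not all divisible by $t$, and set $t=0$. This gives a nonzero linear differential equation for $B(z,0)$ with coefficients in $\C[z]$.

Choose a ray from the origin which avoids the nonzero roots of the leading coefficient. Then $B(z,0)$ continues holomorphically along this ray. Hence $f=1-1/B(z,0)$ continues meromorphically across an arc of the unit circle, and holomorphically across a smaller arc.

By Szeg\H{o}'s theorem \cite{Sz}, a power series whose coefficients take finitely many values either has eventually periodic coefficients or has the unit circle as a natural boundary. Thus $J$ is eventually periodic, a contradiction.
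\end{proof}

\end{document}
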